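\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb{C}}
\newcommand\h{\mathfrak{h}}
\newcommand\Ocat{\mathcal{O}}
\newcommand\uO{\underline{\mathcal{O}}}
\newcommand\uH{\underline{H}}
\newcommand\uW{\underline{W}}
\newcommand\ux{\underline{x}}
\newcommand\uy{\underline{y}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\re{\operatorname{Re}}
\newcommand\eu{\mathrm{eu}}
\newcommand\ueu{\underline{\mathrm{eu}}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Parabolic functors for Cherednik algebras]{A short proof of the
isomorphisms of parabolic functors for Cherednik algebras}
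\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Losev, conjectured by Bezrukavnikov and Etingof, identifies the two
parabolic restriction functors $\Res_b,\res_\lambda$ for rational Cherednik algebras,
and also the two induction functors $\Ind_b,\ind_\lambda$. We give a short proof.
The first isomorphism is an explicit limit, which takes a Whittaker vector to the
leading term of its asymptotics at infinity. The second follows from the first by
homological duality.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we give a short proof of Losev's theorem that the two kinds of parabolic
restriction and induction functors for rational Cherednik algebras agree.

We begin with the setting. Let $\h$ be a complex vector space of dimension $r$, let
$W\subset\GL(\h)$ be a finite complex reflection group, and let $S$ be its set of
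reflections. For $s\in S$ choose eigenvectors $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$
of $s$, with eigenvalues different from $1$, such that
$\langle\alpha_s,\alpha_s^\vee\rangle=2$. To a conjugation invariant function
$c:S\to\C$ Etingof and Ginzburg, \cite{EG}, attached the algebra $H=H_c(W,\h)$. It is
$T(\h\oplus\h^*)\#W$ modulo the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=\langle x,y\rangle-\sum_{s\in S}c(s)
\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s,$$
where $x,x'\in\h^*$ and $y,y'\in\h$. Its category $\Ocat=\Ocat_c(W,\h)$ consists of the
modules that are finitely generated over $\C[\h]$ and locally nilpotent for $\h$.

Let $\uW\subset W$ be a parabolic subgroup, let $\h_{\uW}$ be the $\uW$-stable
complement of $\h^{\uW}$, and put $\uO^+:=\Ocat_c(\uW,\h_{\uW})$. Points $b\in\h$ and
$\lambda\in\h^*$ with stabilizer $\uW$ give rise to the functors
$\Res_b,\res_\lambda:\Ocat\to\uO^+$ and $\Ind_b,\ind_\lambda:\uO^+\to\Ocat$ of
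Bezrukavnikov and Etingof, \cite{BE}. The following statement is Conjecture 3.17 of
\cite{BE}.

\begin{Thm}[Losev, \cite{L1}]\label{Thm:main}
For all $c$ and all $b,\lambda$ with $W_b=W_\lambda=\uW$ there are isomorphisms of
functors $\Res_b\cong\res_\lambda$ and $\Ind_b\cong\ind_\lambda$.
\end{Thm}

It follows that $\Res_b$ and $\Ind_b$ are biadjoint, which Shan, \cite{S}, had proved
under an additional hypothesis. The only proof of Theorem \ref{Thm:main} that we know
of in the literature is that of \cite{L1}. It rests on a structure theorem from
\cite{L2} for completions of microlocalized symplectic reflection algebras along
symplectic leaves. The gluing element supplied by that theorem is made to act on
modules over a field of Laurent series, and the result is brought back to $\C$ through
a chain of auxiliary functors. A parallel argument is then needed for induction.

We use none of these constructions. The module $\res_\lambda(M)$ consists of
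generalized eigenvectors of $\h$ (Whittaker vectors) in the completion of $M$ at $0$.
When $M$ is free over $\C[\h]$, they are entire vector valued functions on $\h$. Take
$b$ dual to $\lambda$ under an invariant Hermitian form. Our isomorphism
$\res_\lambda(M)\to\Res_b(M)$ sends $n$ to the Taylor series at $b$ of
\begin{equation}\label{eq:limit}
\lim_{t\to+\infty}\exp(-t\lambda)\,t^{\eu}\,t^{-\ueu}\,n,
\end{equation}
where $\eu,\ueu$ are the Euler elements for $W$ and $\uW$. The limit exists by an
elementary estimate for a linear differential equation. If it vanished on an
eigenvector in a standard module, that eigenvector would grow too slowly for its
eigenvalue. This gives injectivity. The claim about induction needs no further
analysis: it is the dual of the claim about restriction.

Several ingredients come from earlier work. From \cite{L1}, Subsections 3.4 and 3.5 of
the arXiv version, we keep the idea of passing from $0$ to $b$ by convergence of
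Whittaker vectors, and the concluding comparison in the Grothendieck group. The basic
Whittaker vector is the Dunkl kernel, see \cite{O}. Studying it through the
differential system satisfied by its $W$-translates is an idea of de Jeu, \cite{dJ}.
For real $W$, nonnegative multiplicities and regular arguments, R\"osler and de Jeu,
\cite{RJ}, Theorem 2, found the limit (\ref{eq:limit}) for this kernel. Estimates in
singular directions were obtained by Langen, \cite{La}. The form of (\ref{eq:limit})
imitates the wave operators of scattering theory. The duality we use is that of
\cite{GGOR}, Subsection 4.1, see also \cite{L3}, Subsection 2.5.

Section \ref{S_prelim} recalls the functors and states the results of \cite{BE} and
\cite{GGOR} on which we rely. In Section \ref{S_res} we derive the differential
equation (Subsection \ref{SS_ode}), construct the limit (Subsection \ref{SS_limit}),
and show that it is an isomorphism (Subsections \ref{SS_inj} and \ref{SS_end}).
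Section \ref{S_ind} treats induction.

\section{Preliminaries}\label{S_prelim}
\subsection{Isomorphisms of completions}
Put $S':=S\setminus\uW$, $\uH:=H_c(\uW,\h)$ and $\uO:=\Ocat_c(\uW,\h)$. The elements of
$\uH$ given by $x\in\h^*,y\in\h$ are written $\ux,\uy$. Define $\epsilon_s$ by
$s\alpha_s=\epsilon_s\alpha_s$ and put $k_s:=2c(s)/(1-\epsilon_s)$. Induction on the
degree gives, for $f\in\C[\h]$ and $g\in\C[\h^*]=S(\h)$,
\begin{equation}\label{eq:comm}
\begin{split}
[y,f]&=\partial_yf-\sum_{s\in S}k_s\langle\alpha_s,y\rangle
\frac{f-s(f)}{\alpha_s}\,s,\\
[g,x]&=\partial_xg-\sum_{s\in S}k_s\langle x,\alpha_s^\vee\rangle\,
s\,\frac{g-s^{-1}(g)}{\alpha_s^\vee}.
\end{split}
\end{equation}

Let $\C[\h]^{\wedge_{Wb}}$ be the completion of $\C[\h]$ at the orbit $Wb$. Then
$$H^{\wedge_b}:=\C[\h]^{\wedge_{Wb}}\otimes_{\C[\h]}H
=H\otimes_{\C[\h]}\C[\h]^{\wedge_{Wb}}$$
is an algebra, flat over $H$ on both sides. For an $H$-module $M$ we write
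$M^{\wedge_b}:=H^{\wedge_b}\otimes_HM$. The same notation is used for $0\in\h$ and for
$\uH$. Completing $\C[\h^*]$ instead, at $W\lambda$ and at $0$ respectively, we get
algebras $H^{\wedge_\lambda}$ and $\uH^{\wedge_{0,y}}$. Formulas (\ref{eq:comm}) extend
to the completions.

Let $e_b\in\C[\h]^{\wedge_{Wb}}$ be the idempotent equal to $1$ at $b$ and to $0$ at
the other points of $Wb$. Define $e_\lambda\in H^{\wedge_\lambda}$ in the same way.
The conjugates of each of these idempotents add up to $1$, so $X\mapsto e_bX$ and
$X\mapsto e_\lambda X$ are Morita equivalences. Taking $f=e_b$ and $g=e_\lambda$ in
(\ref{eq:comm}), we get
\begin{align}
e_by&=e_bye_b+\sum_{s\in S'}k_s\langle\alpha_s,y\rangle\frac{e_b}{\alpha_s}\,s,
\label{eq:eb}\\
xe_\lambda&=e_\lambda xe_\lambda+\sum_{s\in S'}k_s\langle x,\alpha_s^\vee\rangle\,
s\,\frac{e_\lambda}{\alpha_s^\vee}.\label{eq:el}
\end{align}
The fractions make sense because $\langle\alpha_s,b\rangle$ and
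$\langle\lambda,\alpha_s^\vee\rangle$ are nonzero for $s\in S'$.

\begin{Prop}[\cite{BE}, Theorem 3.2]\label{Prop:corner}
There are continuous isomorphisms $\uH^{\wedge_b}\to e_bH^{\wedge_b}e_b$ and
$\uH^{\wedge_{0,y}}\to e_\lambda H^{\wedge_\lambda}e_\lambda$ given, respectively, by
\begin{align*}
w&\mapsto we_b,&\ux&\mapsto xe_b,&\uy&\mapsto e_bye_b,\\
w&\mapsto we_\lambda,&\ux&\mapsto e_\lambda xe_\lambda,&
\uy&\mapsto(y-\langle\lambda,y\rangle)e_\lambda,
\end{align*}
where $w\in\uW$.
\end{Prop}

Our normalization differs slightly from that of \cite{BE}. There $H^{\wedge_b}$ is
identified with a matrix algebra over $\uH^{\wedge_b}$ in which $e_b$ is a diagonal
matrix unit, and $e_bye_b$ corresponds to
$$\uy-\sum_{s\in S'}k_s\frac{\langle\alpha_s,y\rangle}{\alpha_s}=q\,\uy\,q^{-1},
\qquad q:=\prod_{s\in S'}\Bigl(\frac{\alpha_s}{\langle\alpha_s,b\rangle}\Bigr)^{k_s}.$$
The series $q$ is a $\uW$-invariant unit. So the two identifications differ by an inner
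automorphism, which does not change the functors below up to isomorphism. The second
isomorphism of the proposition comes from the first by exchanging $\h$ with $\h^*$ and
shifting $\uy$ by $\lambda$, and the same remark applies to it.

\subsection{Definition of functors}
For an $H$-module $X$ and $\mu\in\h^*$ let $E_\mu(X)$ be the sum of the generalized
eigenspaces of $\h$ with eigenvalues in $W\mu$. This is a submodule. We also use $E_0$
for $\uH$-modules. The action of $H$ on $E_\lambda(X)$ extends to $H^{\wedge_\lambda}$.
Hence the generalized $\lambda$-eigenspace $e_\lambda E_\lambda(X)$ is an $\uH$-module,
on which the $\uy$ are locally nilpotent.

Let $\Ocat^\mu$ be the category of $H$-modules $L=E_\mu(L)$ that are finitely generated
over $\C[\h]$. By \cite{BE}, Corollary 3.3, $L\mapsto e_\lambda L$ is an equivalence
$\Ocat^\lambda\to\uO$. Denote its inverse by $N\mapsto N^\lambda$. For $M\in\Ocat$ and
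$N\in\uO$ put
\begin{align*}
\Res_b(M)&:=E_0(e_bM^{\wedge_b}),&
\Ind_b(N)&:=E_0(H^{\wedge_b}e_b\otimes_{\uH}N),\\
\res_\lambda(M)&:=e_\lambda E_\lambda(M^{\wedge_0}),&
\ind_\lambda(N)&:=E_0((N^\lambda)^{\wedge_0}).
\end{align*}
Taking the common kernel of the $\uy$ with $y\in\h^{\uW}$ is an equivalence
$\zeta:\uO\to\uO^+$, see \cite{BE}, Subsection 2.3. It turns these four functors into
those of Theorem \ref{Thm:main}, see \cite{BE}, Subsection 3.5, in particular
Proposition 3.13. (In \cite{BE} the point $b$ is first translated to the origin, which
has no effect after applying $\zeta$.) From now on we work with $\uO$.

The standard modules are $\Delta(\tau):=H\otimes_{S(\h)\#W}\tau=\C[\h]\otimes\tau$,
where $\tau$ is an irreducible $W$-module killed by $\h$. Let $\Ocat^\Delta$ be the full
subcategory of $\Ocat$ of modules having a finite filtration with standard quotients.
We need the following basic facts.
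\begin{itemize}
\item[(F1)] $\Ocat$ is equivalent to the category of finite dimensional modules over a
finite dimensional algebra, and its projective objects lie in $\Ocat^\Delta$
(\cite{GGOR}, Theorem 2.19). The same holds for $\uO$.
\item[(F2)] $\Res_b,\res_\lambda$ are exact functors $\Ocat\to\uO$, and
$\Ind_b,\ind_\lambda$ are exact functors $\uO\to\Ocat$ (\cite{BE}, Proposition 3.9 and
Corollary 3.12).
\item[(F3)] Up to isomorphism, $\Res_b$ depends only on $W_b$ (\cite{BE},
Subsection 3.7).
\item[(F4)] $\Res_b\Delta(\tau)$ and $\res_\lambda\Delta(\tau)$ have the same class in
the Grothendieck group, the one given by restricting $\tau$ to $\uW$ (\cite{BE},
Proposition 3.14).
\end{itemize}

\subsection{Euler elements}
For dual bases $x_i$ of $\h^*$ and $y_i$ of $\h$ put
$$\eu:=\sum_ix_iy_i-\sum_{s\in S}k_ss\in H,\qquad
\ueu:=\sum_i\ux_i\uy_i-\sum_{s\in S\cap\uW}k_ss\in\uH.$$
The element $\eu$ commutes with $W$, and $[\eu,x]=x$, $[\eu,y]=-y$. A module
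$M\in\Ocat$ is the direct sum of its generalized $\eu$-eigenspaces, they are finite
dimensional, and $M^{\wedge_0}$ is their product, see \cite{BE}, Section 2. So for real
$t>0$ the operator $t^{\eu}:=\exp(\log t\cdot\eu)$ is defined on $M$ and on
$M^{\wedge_0}$. It commutes with $W$ and satisfies
\begin{equation}\label{eq:scale}
t^{\eu}\,x\,t^{-\eu}=tx,\qquad t^{\eu}\,y\,t^{-\eu}=t^{-1}y.
\end{equation}
The same applies to $t^{\ueu}$ on modules in $\uO$.

\section{Isomorphism of the restriction functors}\label{S_res}
By (F3) we are free to choose $b$. Fix a $W$-invariant Hermitian inner product on $\h$
and define $b$ by $\langle\lambda,z\rangle=(z,b)$ for $z\in\h$. Then $W_b=\uW$. If
$\lambda\neq0$, we scale the inner product so that $|b|=1$. For $w\notin\uW$ we have
$\re\langle w\lambda,b\rangle=\re(b,wb)<(b,b)$. So there are $\delta>0$ and an open ball
$U\subset\h$ centered at $b$ such that
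\begin{equation}\label{eq:gap}
\re\langle w\lambda-\lambda,z\rangle\leqslant-2\delta\qquad
\text{for }z\in U,\ w\notin\uW.
\end{equation}

Until Subsection \ref{SS_end} we assume that $M\in\Ocat^\Delta$ and write
$N:=\res_\lambda(M)\subset M^{\wedge_0}$.

\subsection{A differential equation}\label{SS_ode}
The module $M$ is free over $\C[\h]$, say $M=\C[\h]\otimes V$. Let
$M^{an}\subset M^{\wedge_0}=\C[[\h]]\otimes V$ be the space of entire functions
$\h\to V$. By (\ref{eq:comm}) it is an $H$-submodule, and Taylor expansion at the points
of $Wb$ is an $H$-linear map $M^{an}\to M^{\wedge_b}$.

\begin{Lem}\label{Lem:entire}
We have $N\subset M^{an}$.
\end{Lem}
\begin{proof}
Every element of $N$ lies in a finite dimensional subspace $Z\subset M^{\wedge_0}$
stable under $\h$ and $W$. View the inclusion of $Z$ as a power series $F=\sum_dF_d$
with values in $\Hom(Z,V)$, where $F_d$ has degree $d$. Let $\partial$ be the Euler
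vector field. On the one hand, $\eu(fv)=(\partial f)v+f\,\eu(v)$ for
$f\in\C[[\h]]$, $v\in V$. On the other hand,
$\eu(m)=\sum x_iF(y_im)-\sum k_sF(sm)$ for $m\in Z$. Therefore $\partial F=PF$ for a
polynomial map $P:\h\to\End(\Hom(Z,V))$, of degree at most $p$, say. Fix any ball in
$\h$ and let $a_d$ be the supremum of $|F_d|$ on it. Then
$d\,a_d\leqslant C\max(a_d,\ldots,a_{d-p})$ with $C$ independent of $d$. So
$a_d\leqslant\frac12\max(a_{d-1},\ldots,a_{d-p})$ for large $d$, and $\sum a_d<\infty$.
\end{proof}

For $t>0$ consider the $\uW$-equivariant map
$$\phi_t:=t^{\eu}\circ t^{-\ueu}:N\to M^{\wedge_0}.$$
We have $t^{\eu}(f(z)v)=f(tz)\,t^{\eu}v$, and $\eu,\ueu$ are locally finite on $M,N$,
respectively. So, by Lemma \ref{Lem:entire}, $\phi_tn$ lies in $M^{an}$ for $n\in N$,
and its value at $z$ is a smooth function of $(t,z)$. For $s\in S'$ define an operator
on $N$ by
$$R_s(t):=\bigl(t\langle\lambda,\alpha_s^\vee\rangle+\underline{\alpha}_s^\vee\bigr)^{-1}.$$
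It exists because $\underline{\alpha}_s^\vee$ is locally nilpotent. It preserves every
finite dimensional subspace stable under the $\uy$, and is $O(1/t)$ on such a subspace
for $t\geqslant1$.

\begin{Lem}\label{Lem:phi}
For $x\in\h^*$ and $y\in\h$ we have
\begin{align}
y\phi_t&=\phi_t\,(\uy+t\langle\lambda,y\rangle),\label{eq:phi_y}\\
x\phi_t&=\phi_t\,\ux+\sum_{s\in S'}k_s\langle x,\alpha_s^\vee\rangle\,s\,\phi_tR_s(t),
\label{eq:phi_x}\\
\partial_t\phi_t&=\phi_t\,\underline{\lambda}.\label{eq:phi_t}
\end{align}
\end{Lem}
\begin{proof}
On $N$ the element $y$ acts as $\uy+\langle\lambda,y\rangle$. By (\ref{eq:el}), the
restriction of $x$ to $N$ is
$\ux+\sum_{s\in S'}k_s\langle x,\alpha_s^\vee\rangle sR_s(1)$. These are the first two
identities at $t=1$. The general case follows from (\ref{eq:scale}) and its analog for
$\ueu$.

The derivation $[\eu,\cdot]$ of $\C[\h^*]^{\wedge_{W\lambda}}$ kills idempotents, so
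$\eu$ commutes with $e_\lambda$. Also $e_\lambda se_\lambda=0$ for $s\in S'$. Hence on
$N$ we have
$$\eu=e_\lambda\,\eu\,e_\lambda=\sum_i\ux_i(\uy_i+\langle\lambda,y_i\rangle)
-\sum_{s\in S\cap\uW}k_ss=\ueu+\underline{\lambda}.$$
Thus $\partial_t\phi_t=t^{-1}t^{\eu}\underline{\lambda}\,t^{-\ueu}
=\phi_t\,\underline{\lambda}$.
\end{proof}

For $w\in W$ put $\psi_w(t):=\exp(-t\lambda)\,w\,\phi_t:N\to M^{an}$. Combining
(\ref{eq:phi_t}) with (\ref{eq:phi_x}) for $x=\lambda$, we arrive at the system
\begin{equation}\label{eq:ode}
\partial_t\psi_w=(w\lambda-\lambda)\psi_w
-\sum_{s\in S'}k_s\langle\lambda,\alpha_s^\vee\rangle\,\psi_{ws}R_s(t).
\end{equation}

\subsection{A homomorphism $\res_\lambda\to\Res_b$}\label{SS_limit}
We need an elementary fact of Levinson type.

\begin{Lem}\label{Lem:ode}
Let $u,v$ be $C^1$ functions from $[1,\infty)$ to finite dimensional Hermitian spaces,
and let $\Lambda$ be an operator with $\re(\Lambda\xi,\xi)\leqslant-2\delta|\xi|^2$ for
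all $\xi$. Suppose that $|u(1)|,|v(1)|\leqslant C$ and
$$|u'|\leqslant\frac Ct|v|,\qquad|v'-\Lambda v|\leqslant\frac Ct(|u|+|v|).$$
Then $v=O(1/t)$ and $u=u_\infty+O(1/t)$ for some vector $u_\infty$. If $u_\infty=0$, then
$u$ and $v$ are $O(e^{-\delta t/2})$. The implied constants depend only on $C$ and
$\delta$.
\end{Lem}
\begin{proof}
The functions $|u|,|v|$ are locally Lipschitz, and inequalities for their derivatives
are understood almost everywhere. Put $t_0:=1+2C(1+C)/\delta$. Since
$(|u|+|v|)'\leqslant2C(|u|+|v|)$, both functions are $O(1)$ on $[1,t_0]$. For
$t\geqslant t_0$ we have
\begin{equation}\label{eq:v}
|v|'\leqslant-\delta|v|+\frac Ct|u|,
\end{equation}
and therefore $\delta|v|/t\leqslant-(|v|/t)'+C|u|/t^2$. Integrating, we get for
$t_0\leqslant t\leqslant T$
\begin{equation}\label{eq:u}
\int_t^T|u'|\leqslant\frac{C}{\delta t}\Bigl(|v(t)|+C\max_{[t,T]}|u|\Bigr)
\leqslant\frac12\Bigl(|v(t)|+\max_{[t,T]}|u|\Bigr).
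\end{equation}
With $t=t_0$ this gives $\max_{[t_0,T]}|u|\leqslant2|u(t_0)|+|v(t_0)|$, so $u=O(1)$.
Then (\ref{eq:v}) gives $v=O(1/t)$, and so $u'=O(1/t^2)$. This proves the first claim.

If $u_\infty=0$, then $\sup_{[t,\infty)}|u|\leqslant\int_t^\infty|u'|$. So (\ref{eq:u})
gives $|u(t)|\leqslant|v(t)|$ for $t\geqslant t_0$, and (\ref{eq:v}) gives
$|v|'\leqslant-\delta|v|/2$.
\end{proof}

Let $Z\subset N$ be a finite dimensional subspace stable under the $\uy$. Such subspaces
exhaust $N$. Restrict the maps $\psi_w(t)$ to $Z$, evaluate them at a point $z\in U$, and
collect the resulting elements of $\Hom(Z,V)$ into
\begin{equation}\label{eq:uv}
u:=(\psi_w)_{w\in\uW},\qquad v:=(\psi_w)_{w\notin\uW}.
\end{equation}
Let $\Lambda$ multiply the $w$-component of $v$ by $\langle w\lambda-\lambda,z\rangle$.
If $w\in\uW$, then $w\lambda=\lambda$ and $ws\notin\uW$ for $s\in S'$. So
(\ref{eq:gap}) and (\ref{eq:ode}) show that Lemma \ref{Lem:ode} applies, with $C$
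independent of $z\in U$. Thus, as $t\to\infty$, the restriction of $\psi_1(t)$ to $Z$
converges uniformly on $U$, and that of $\psi_w(t)$ tends to $0$ uniformly on $U$ when
$w\notin\uW$. For $n\in N$ let
$$\eta_M(n)\in e_bM^{\wedge_b}=\C[\h]^{\wedge_b}\otimes V$$
be the Taylor series at $b$ of the holomorphic function $\lim\psi_1(t)n$. This is
(\ref{eq:limit}).

\begin{Prop}\label{Prop:eta}
The map $\eta_M$ is an $\uH$-module homomorphism $\res_\lambda(M)\to\Res_b(M)$, natural
in $M\in\Ocat^\Delta$.
\end{Prop}
\begin{proof}
Regard the $\psi_w$ as maps to $e_bM^{\wedge_b}$ by taking Taylor series at $b$. The map
$\psi_1$ commutes with $\uW$, and
\begin{align*}
\ux\,\psi_1-\psi_1\,\ux&=\sum_{s\in S'}k_s\langle x,\alpha_s^\vee\rangle\,\psi_sR_s(t),\\
\uy\,\psi_1-\psi_1\,\uy&=-\sum_{s\in S'}k_s\frac{\langle\alpha_s,y\rangle}{\alpha_s}\,\psi_s.
\end{align*}
The first line is (\ref{eq:phi_x}). The second follows from (\ref{eq:eb}),
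(\ref{eq:phi_y}) and the relation
$\uy\exp(-t\lambda)=\exp(-t\lambda)(\uy-t\langle\lambda,y\rangle)$, which holds because
$\lambda$ is $\uW$-invariant.

Let $t\to\infty$. Uniform convergence on $U$ implies convergence of each Taylor
coefficient at $b$, so the right hand sides tend to $0$ coefficientwise on every
$n\in N$. Elements of $\uH$ are continuous for coefficientwise convergence, by
(\ref{eq:comm}). Hence $\eta_M$ is $\uH$-linear. The $\uy$ are locally nilpotent on $N$,
so the image lies in $\Res_b(M)$. Finally, a morphism in $\Ocat^\Delta$ intertwines the
maps $\psi_1(t)$ and is given by a matrix of polynomials, so it commutes with the limit.
\end{proof}

\subsection{Injectivity on standard modules}\label{SS_inj}
Let $M=\Delta(\tau)$ and $V=\tau$, and fix a $W$-invariant Hermitian norm on $\tau$.
We first show that an eigenvector cannot grow too slowly.

\begin{Lem}\label{Lem:growth}
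Let $n\in M^{an}$ satisfy $yn=n$ for a unit vector $y\in\h$. If
$|n(z)|=O(e^{\sigma|z|})$ with $0<\sigma<1$, then $n=0$.
\end{Lem}
\begin{proof}
We use the Fock norm $\|f\|^2:=\pi^{-r}\int_\h|f(z)|^2e^{-|z|^2}dz$, see \cite{Ba}. In
any orthonormal coordinates the monomials $z_1^{j_1}\cdots z_r^{j_r}$ are orthogonal,
with squared norms $j_1!\cdots j_r!$. Hence $\partial_y$ has norm at most $\sqrt d$ on
homogeneous polynomials of degree $d$. If $z_1$ is proportional to $\alpha_s$, then
$f\mapsto(f-s(f))/z_1$ multiplies a monomial by $(1-\epsilon_s^{j_1})/z_1$, and so has
norm at most $2$. Write $n=\sum n_d$ with $n_d$ homogeneous of degree $d$. Then
$n_{d-1}=yn_d$. Since $y$ kills $\tau$, (\ref{eq:comm}) gives
$\|n_{d-1}\|\leqslant(\sqrt d+C)\|n_d\|$ with $C$ independent of $d$. So the numbers
$a_d:=d!\,\|n_d\|^2$ satisfy $a_{d-1}\leqslant(1+C/\sqrt d)^2a_d$, whence
\begin{equation}\label{eq:lower}
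a_j\leqslant e^{4C\sqrt d}a_d\qquad\text{for }j\leqslant d.
\end{equation}

Choose $\rho$ with $\sigma<\rho<1$. Since
$2\sigma t|z|\leqslant\rho^2t^2+(\sigma/\rho)^2|z|^2$, the growth assumption gives,
uniformly in $d$ and $t>0$,
$$t^{2d}\|n_d\|^2\leqslant\pi^{-r}\int_\h|n(tz)|^2e^{-|z|^2}dz=O(e^{\rho^2t^2}).$$
Take $t^2=d/\rho^2$. By Stirling's formula, $a_d=O(\sqrt d\,\rho^{2d})$. Letting
$d\to\infty$ in (\ref{eq:lower}), we get $a_j=0$ for all $j$.
\end{proof}

\begin{Prop}\label{Prop:inj}
The map $\eta_M$ is injective for $M=\Delta(\tau)$.
\end{Prop}
\begin{proof}
If $\lambda=0$, then $b=0$ and $\psi_1(t)n=n$ by (\ref{eq:phi_t}), so the claim is
clear. Let $\lambda\neq0$ and suppose that the kernel is nonzero. Being an object of
$\uO$, it contains an $\ueu$-eigenvector $n\neq0$ killed by all $\uy$. Thus
$yn=\langle\lambda,y\rangle n$ for $y\in\h$. In particular, $yn=n$ for the unit vector
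$y=b$. Since $\eu$ acts on $\tau$ by a scalar, there is $\kappa\in\C$ with
$(\phi_tn)(z)=t^\kappa n(tz)$. Hence
\begin{equation}\label{eq:norm}
|(\psi_w(t)n)(z)|=t^{\re\kappa}\,e^{-t\re\langle\lambda,z\rangle}\,|n(tw^{-1}z)|.
\end{equation}
We claim that each unit vector $z_0$ has a neighborhood in the unit sphere on which
$|n(tz)|=O(e^{\sigma t})$ uniformly for $t\geqslant1$, with some $\sigma<1$.

Suppose that $z_0\notin Wb$. Then there is $\sigma_0<1$ such that
$\re\langle w\lambda,z\rangle=\re(z,wb)\leqslant\sigma_0$ for all $w$ and all $z$ near
$z_0$. By (\ref{eq:ode}), the vector $F(t):=((\psi_w(t)n)(z))_{w\in W}$ satisfies
$|F|'\leqslant(\sigma_0-\re\langle\lambda,z\rangle+C/t)|F|$. Integrating and using
(\ref{eq:norm}) with $w=1$, we get $|n(tz)|=O(t^{C-\re\kappa}e^{\sigma_0t})$.

Suppose that $z_0=w^{-1}b$. Form $u,v$ as in (\ref{eq:uv}) with $Z=\C n$. The components
of $u_\infty$ are holomorphic functions on $U$ whose Taylor series at $b$ are
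$\eta_M(w'n)=0$, $w'\in\uW$. So $u_\infty=0$ on $U$. By Lemma \ref{Lem:ode},
$\psi_w(t)n=O(e^{-\delta t/2})$ uniformly on $U$. For a unit vector $z$ near $z_0$ we
have $wz\in U$ and $\re\langle\lambda,wz\rangle\leqslant1$. So (\ref{eq:norm}) at the
point $wz$ gives $|n(tz)|=O(t^{-\re\kappa}e^{(1-\delta/2)t})$.

The claim is proved. The sphere is compact, so $|n(z)|=O(e^{\sigma|z|})$ on $\h$ for
some $\sigma\in(0,1)$. This contradicts Lemma \ref{Lem:growth}.
\end{proof}

\subsection{Completion of the proof}\label{SS_end}
By (F4), the source and the target of $\eta_{\Delta(\tau)}$ have the same finite length.
So $\eta_{\Delta(\tau)}$ is bijective by Proposition \ref{Prop:inj}. By exactness and the
five lemma, $\eta_M$ is bijective for all $M\in\Ocat^\Delta$, and in particular for
projective $M$. An exact functor on $\Ocat$ is determined up to isomorphism by its
restriction to the projective objects. Therefore $\res_\lambda\cong\Res_b$.

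\section{Isomorphism of the induction functors}\label{S_ind}
Let $M\in\Ocat$ and $L\in\Ocat^\lambda$. The result of Section \ref{S_res} gives a
natural isomorphism
\begin{equation}\label{eq:hom}
\Hom_{H^{\wedge_0}}(L^{\wedge_0},M^{\wedge_0})\cong
\Hom_{\uH^{\wedge_b}}((e_\lambda L)^{\wedge_b},e_bM^{\wedge_b}).
\end{equation}
Indeed, the left hand side is
$\Hom_H(L,E_\lambda(M^{\wedge_0}))=\Hom_{\uH}(e_\lambda L,\res_\lambda M)$, and the right
hand side is $\Hom_{\uH}(e_\lambda L,\Res_bM)$. As we will see, the claim about induction
amounts to (\ref{eq:hom}) with the arrows reversed. So we only need a duality that
commutes with the operations in (\ref{eq:hom}).

Note first that (\ref{eq:hom}) also holds for right modules, with the idempotents
written on the right. To see this, put $\bar c(s):=c(s^{-1})$. The assignment
$x\mapsto x$, $y\mapsto-y$, $w\mapsto w^{-1}$ is an anti-isomorphism from $H$ to
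$H_{\bar c}(W,\h)$, and similarly for $\uH$. It takes $e_b$ to $e_b$ and $e_\lambda$ to
$e_{-\lambda}$, and it respects the formulas of Proposition \ref{Prop:corner}. So the
statement for right modules is (\ref{eq:hom}) for $(\bar c,b,-\lambda)$.

Call a module $X$ over a ring $A$ {\it perfect} if it has a resolution of length $r$ by
finitely generated projective modules and $\Ext^i_A(X,A)=0$ for $i\neq r$. Put
$DX:=\Ext^r_A(X,A)$. Applying $\Hom_A(\cdot,A)$ to such resolutions gives the following
standard properties.
\begin{itemize}
\item[(D1)] Perfect modules are closed under extensions, and $D$ is an exact
anti-equivalence between perfect left modules and perfect right modules.
\item[(D2)] If $X$ is perfect and $A\to B$ is flat on both sides, then $B\otimes_AX$ is
perfect over $B$, and $D(B\otimes_AX)\cong DX\otimes_AB$ naturally.
\item[(D3)] If $X$ is perfect and $e\in A$ is an idempotent with $AeA=A$, then $eX$ is
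perfect over $eAe$, and $D(eX)\cong(DX)e$ naturally.
\end{itemize}

\begin{Lem}\label{Lem:dual}
Let $M\in\Ocat^\Delta$, $N\in\uO^\Delta$ and $L:=N^\lambda$. Then $M,N,L$ are perfect,
$DM$ and $DL$ lie in the right module versions of $\Ocat$ and $\Ocat^\lambda$,
respectively, and $DN\cong(DL)e_\lambda$ naturally in $N$.
\end{Lem}
\begin{proof}
Let a subgroup $G\subset W$ fix $\mu\in\h^*$, and let $\tau_\mu$ be a finite dimensional
$G$-module $\tau$ on which $\h$ acts by $\mu$. The Koszul resolution shows that
$\tau_\mu$ is perfect over $S(\h)\#G$, and that $D\tau_\mu$ is finite dimensional with
$\h$ acting by $\mu$. The algebra $H$ is free over $S(\h)\#G$ on both sides. So by (D2)
the module $H\otimes_{S(\h)\#G}\tau_\mu$ is perfect, and its dual lies in the right
module version of $\Ocat^\mu$. The same holds for $\uH$.

The equivalence $\uO\to\Ocat^\lambda$ takes the standard module attached to $\tau$ to
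$H\otimes_{S(\h)\#\uW}\tau_\lambda$. Indeed, a homomorphism from either module to
$X\in\Ocat^\lambda$ is a $\uW$-map from $\tau$ to the $\lambda$-eigenspace of $\h$ in
$X$. So $M,N,L$ are all filtered by induced modules of the above kind. Now (D1) gives
the first two claims, and shows that $\h$ is locally nilpotent on $DN$.

Thus $L,DL$ are torsion $S(\h)$-modules supported on $W\lambda$, and $N,DN$ are torsion
$S(\h)$-modules supported at $0$. They do not change under base change to
$H^{\wedge_\lambda}$ and $\uH^{\wedge_{0,y}}$, respectively. By (D2), we may compute $DL$
and $DN$ over these completions. Since $N=e_\lambda L$, the last claim follows from (D3)
and Proposition \ref{Prop:corner}.
\end{proof}

For $M,N,L$ as in the lemma we now have isomorphisms, natural in $M$ and $N$,
\begin{align*}
\Hom_H(M,\ind_\lambda N)
&\cong\Hom_{H^{\wedge_0}}(M^{\wedge_0},L^{\wedge_0})\\
&\cong\Hom_{H^{\wedge_0}}((DL)^{\wedge_0},(DM)^{\wedge_0})\\
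&\cong\Hom_{\uH^{\wedge_b}}((DN)^{\wedge_b},(DM)^{\wedge_b}e_b)\\
&\cong\Hom_{\uH^{\wedge_b}}(e_bM^{\wedge_b},N^{\wedge_b})\\
&\cong\Hom_H(M,\Ind_bN).
\end{align*}
The first and the last come from the definitions of the functors, because every
homomorphism from $M$ to an $H$-module $X$ lands in $E_0(X)$. The second and the fourth
come from (D1)--(D3). The third is (\ref{eq:hom}) for the right modules $DL$ and $DM$,
combined with Lemma \ref{Lem:dual}.

By (F1) we may let $M$ run over the projective objects of $\Ocat$. This gives
$\ind_\lambda N\cong\Ind_bN$, naturally in $N\in\uO^\Delta$, and in particular for
projective $N$. Both functors are exact, so $\ind_\lambda\cong\Ind_b$. Theorem
\ref{Thm:main} is proved.

\end{document}
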